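\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\k{\vec{k}}
\def\s{\vec{\sigma}}
\def\M{\mathsf{M}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}

\begin{document}

\title{Hexagons come second in stability, but not always in energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface instability of a magnetic fluid in a tilted field is studied on the basis of the full ferrohydrostatic equations. For any magnetization law, depth and tilt the first unstable mode is a ridge. Ridges that bifurcate forward are stable near onset against disturbances of all wave vectors. For small tilt $\varphi$ we prove that they lose stability at a distance from onset proportional to $\tan^4\varphi$, in a backward bifurcation to stretched hexagons. For a deep layer of constant permeability this threshold is given in closed form, in the whole range $1<\mu<3.535$ where ridges bifurcate forward. In terms of energy the order can be reversed. If $\mu$ is large enough, a hexagonal array of needles undercuts the flat surface before any ridge does, whatever the tilt.
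\end{abstract}

\maketitle

A weak anisotropy can change the order in which patterns appear. An isotropic layer has a whole circle of critical wave vectors, and triads on this circle drive a subcritical transition to hexagons \cite{cross}. If one direction is singled out, only one pair of wave vectors stays critical. The free surface of a magnetic fluid \cite{cowley,rosensweig} is a convenient example, since the anisotropy is set by the tilt $\varphi$ of the applied field. Reimann {\it et al.}\ \cite{reimann} measured a forward bifurcation to ridges and a backward one to stretched hexagons at the permeability $\mu=2.11$. They concluded that ridges always precede hexagons.

Ridges were first seen in Ref.~\cite{barkov}, and later experiments mapped the phase diagram \cite{groh} and treated thin layers \cite{zakinyan}. The primary threshold is known for nonlinear magnetization \cite{zelazo,reimann,korovin}. The secondary bifurcation was predicted by Friedrichs \cite{friedrichs} from a perturbative energy minimization, which assumes a deep layer with constant $\mu<1.4$. The rigorous theory of Groves and Horn \cite{groves} concerns the existence of patterns in a normal field.

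In this paper we prove the scenario of Refs.~\cite{friedrichs,reimann} without a truncation, and we lift the restrictions on the depth, the magnetization law and the permeability just mentioned. There are three statements. (A) identifies the first unstable mode. (B) is the main result: it gives the stability range of the ridges against all disturbances, and the secondary bifurcation. (C) shows that the word ``always'' fails for the energy, even at arbitrarily strong tilt.

We measure lengths in capillary lengths and energies per area in units of the surface tension, and scale the fields so that $\mu_0=1$. The fluid fills $-d<z<\eta(x,y)$, $0<d\le\infty$, and its surroundings are nonmagnetic. The applied field is $B(\tau,0,1)$ with $\tau=\tan\varphi$. The magnetization is parallel to the local field. Its modulus $M(H)>0$ is analytic, and we put $\mu=1+M/H$ and $\mu_t=1+dM/dH>0$. Static surfaces are the critical points of $E[\eta]=\max_u\F$ (cf.\ Ref.~\cite{parini}), where
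\begin{align}
\F={}&\Big\langle\sqrt{1+|\nabla\eta|^2}-1+\tfrac12\eta^2\Big\rangle\nonumber\\
&-\Big\langle\int\big[W(|\nabla u|)-B\,\partial_zu-W_0\big]dz\Big\rangle .\label{F}
\end{align}
Here $\langle\cdot\rangle$ is the horizontal average, $\nabla u$ is the magnetic field, and $u-B\tau x$ is periodic. Further, $W'(H)=H+M(H)$ in the fluid and $W'(H)=H$ outside. In each medium the constant $W_0$ makes the integrand vanish in the flat state.

We flatten the surface by $z\to z+\zeta(z)\eta$, with a smooth cutoff $\zeta$ and $\zeta(0)=1$. Then $\F$ has a local analytic density on a fixed layered domain and is strictly concave in $\nabla u$. The equation for $u$ is a uniformly elliptic transmission problem. By the implicit function theorem in H\"older spaces, its solution is analytic in $B$, $\tau$ and small periodic $\eta\in C^{2,1/2}$, and $\nabla u$ tends exponentially to its flat value as $|z|\to\infty$. Hence $E$ is analytic and the Lyapunov--Schmidt reduction applies, as in Ref.~\cite{groves}.

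We begin with the flat layer. The field inside it is inclined by an angle $\alpha$ with $\tan\alpha=M_x/M_z=\mu\tau$. The differential permeability tensor $\hat m$ has the eigenvalue $\mu_t$ along this field and $\mu$ across it. We put
\[
m=\mu\sin^2\alpha+\mu_t\cos^2\alpha,\qquad \kappa=\frac{(\mu_t-\mu)\sin^2\alpha}{m},
\]
so that $m=\hat m_{zz}$ and $\kappa\le\tan^2\alpha$. Consider a wave with $\k=k(\cos\theta,\sin\theta)$. In the fluid its potential is $\psi=f(z)\exp(-i\hat m_{xz}k_xz/m)$, where $mf''=\mu k^2(1+\kappa\cos^2\theta)f$. Just below the surface it carries the vertical flux $kS\psi_-$, with
\begin{align}
kS=\min_{f(0)=1}\Big\{&\int_{-d}^0\big[mf'^2+\mu k^2(1+\kappa\cos^2\theta)f^2\big]dz\nonumber\\
&+kf(-d)^2\Big\}.\label{S}
\end{align}
The interface conditions are $\psi_--\psi_+=M_z\eta$ and $kS\psi_-+k\psi_+=ik_xM_x\eta$. The magnetic pressure $\int M\,dH+M_n^2/2$ changes by $(ik_xM_x+kSM_z)\psi_--ik_xM_xM_z\eta$. The quadratic energy is therefore $\frac12\langle\eta L\eta\rangle$, with the multiplier
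\begin{equation}
L(k,\theta)=1+k^2-k\,\frac{SM_z^2-M_x^2\cos^2\theta}{1+S}.\label{L}
\end{equation}

{\bf (A)} {\it Let $S_0$ be the value of $S$ at $\theta=90^\circ$. For every magnetization law, depth and tilt,}
\begin{equation}
L(k,\theta)\ge L(k,90^\circ)+\frac{kM_x^2\cos^2\theta}{(1+S)(1+S_0)}.\label{A}
\end{equation}

To see this, note that Eq.~(\ref{S}) implies $S-S_0\le S_0\tan^2\alpha\cos^2\theta$. Inserting this into
\[
L(k,\theta)-L(k,90^\circ)=\frac{k}{1+S}\Big[M_x^2\cos^2\theta-M_z^2\frac{S-S_0}{1+S_0}\Big]
\]
gives Eq.~(\ref{A}). So an oblique wave never comes first, even if the magnetization curve is convex.

From now on we assume a regular onset. By this we mean that the neutral curve $L(k,90^\circ)=0$ attains its lowest field $B_{\rm p}$ at a single wave number $k_c$, with $\partial_k^2L>0$ and $\partial_BL<0$ there. We measure horizontal lengths in units of $1/k_c$ and define $\epsilon$ by $L(1,90^\circ)=-2\epsilon$. For a deep layer $k_c=1$ and $1+\epsilon=M_z^2S_0/(2+2S_0)$, so only the sign of $\partial_BL$ is an assumption. If in addition $\mu$ is constant, then $1+\epsilon=B^2/B_{\rm p}^2$ and the onset is regular.

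Among even $2\pi$-periodic functions of $y$ the kernel is simple, and a shift by $\pi$ reverses its sign. This gives an analytic branch of ridges,
\begin{equation}
\eta=A\cos y+O(A^2),\qquad\epsilon=gA^2+O(A^4),\label{ridge}
\end{equation}
where $A$ is the first Fourier coefficient. Two further numbers are needed. At $\varphi=\epsilon=0$, a critical triad $\sum_jA_j\cos\k_j\vec x$ has the cubic energy $-\frac34\Gamma A_1A_2A_3$, which defines $\Gamma$. At $\epsilon=0$ and small tilt,
\[
L(1,\theta)=2\delta\cos^2\theta+O(\tau^4),\qquad\delta=\delta_1\tau^2,
\]
with $\delta_1>0$ by Eq.~(\ref{A}). For a deep layer $S^2=\mu m(1+\kappa\cos^2\theta)$, and Eq.~(\ref{L}) yields
\begin{equation}
\delta_1=\mu^2\Big[\frac1{S_0}+\frac{\mu-\mu_t}{2\mu_t(1+S_0)}\Big],\quad S_0=\sqrt{\mu\mu_t},\label{delta}
\end{equation}
evaluated at the normal field threshold. We call a ridge stable if the second variation $Q(\xi)$ of the energy is nonnegative for all $\xi\in H^1(\mathbb R^2)$. No lattice is imposed on the disturbance.

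{\bf (B)} {\it (i) At any tilt $0<\varphi<90^\circ$ with regular onset and $g>0$, ridges of sufficiently small amplitude are stable.

(ii) Suppose that at $\varphi=0$ the onset is regular, $g>0$ and $\Gamma\ne0$. Then there are $\varphi_0,A_0,\epsilon_0>0$ with the following property. For $0<\varphi<\varphi_0$, a ridge with $|A|<A_0$ is stable if and only if $|A|\le A_{\rm s}$, that is $\epsilon\le\epsilon_{\rm s}$, where
\begin{equation}
A_{\rm s}=\frac{\delta}{|\Gamma|}+O(\tau^4),\qquad\epsilon_{\rm s}=\frac{g\,\delta^2}{\Gamma^2}+O(\tau^6).\label{B}
\end{equation}
At $\epsilon_{\rm s}$ a branch of stretched hexagons bifurcates backward. It exists for all $-\epsilon_0<\epsilon<\epsilon_{\rm s}$, and thus extends below the primary threshold.}

The balance of detuning and triad coupling behind Eq.~(\ref{B}) is that of the truncated descriptions \cite{friedrichs,groh}. For the proof we use a Bloch wave reduction of the kind developed by Mielke \cite{mielke}; related reductions exist for Turing stripes under weak advection \cite{yang}. The additional difficulty here is the long-range magnetic field, which is not smooth at zero wave vector.

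Maximizing the second variation $\F''(\xi,\psi)$ over the potential $\psi$ gives
\[
Q(\xi)=Q_{\rm loc}(\xi)+(J\xi,\P J\xi),\quad\P=\nabla(\nabla\cdot\hat m\nabla)^{-1}\nabla\cdot\,.
\]
Here $Q_{\rm loc}$ is a local quadratic form in $\xi$ and $\nabla\xi$. The vector $J\xi$ is linear in these and has bounded support in $z$. The tensor in flattened coordinates is $\hat m=\hat m_0+\hat m_1$, where $\hat m_0$ belongs to the flat state at the same field and $\hat m_1=O(Ae^{-\nu|z|})$ with $\nu>0$. The series $\P=\sum_j\P_0(-\hat m_1\P_0)^j$ converges on $L^2$. So $Q$ is a bounded form on $H^1$, analytic in $A$ and $\tau$, and at $A=0$ it reduces to $L$. In the rest of the proof of stability, $L$ is taken at $\epsilon=0$.

The form splits into Bloch forms $Q_\sigma$, which couple the wave vectors $\s+j\vec e_y$ with integer $j$. They are analytic in $\s$, except for the contribution of $j=0$ at $\s=0$. For this harmonic, $k\psi$ and the vertical flux obey a linear system of ordinary differential equations in $z$, whose right-hand side is proportional to $k$. Its Green function consists of exponentials in $kz$ and $kz'$, divided by $1+S$. In the series for $\P$ it acts only between the exponentially localized factors $J$ and $\hat m_1$. Therefore $Q_\sigma$ is analytic in the {\it polar coordinates} of $\s$ down to $|\s|=0$, where it does not depend on the angle.

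Suppose that $Q_\sigma$ is coercive on all harmonics except one or two. Minimizing over the coercive ones leaves a Hermitian matrix $\M$ with the same regularity, and $Q_\sigma\ge0$ if and only if $\M\ge0$. Because of the shift by $\pi$, the entry $(j,j')$ has the parity of $j-j'$ as a function of $A$. Below, $c$ and $C$ are positive constants, uniform for small $\tau$.

We first treat small $\s$, which covers the Eckhaus and zigzag modes. Keeping $j=\pm1$, we have
\[
\M={\rm diag}\big(L(\s+\vec e_y),L(\s-\vec e_y)\big)+A^2\M^1.
\]
By Eq.~(\ref{A}) and regularity of the onset, the first term is at least $c\tau^2|\s|^2$. In the basis $(\sin y,\cos y)$, translation invariance and Eq.~(\ref{ridge}) give $\M^1={\rm diag}(0,4g+O(A^2))$ at $\s=0$.

We must exclude a negative term of order $|\s|$ in the entry $\M^1_{11}$. The translation mode $(\xi_0,\psi_0)=-A^{-1}\partial_y(\eta,u)$ is a real null vector of $\F''$, and $\psi_0$ decays exponentially. Since $Q$ is a maximum over $\psi$,
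\[
Q_\sigma(\xi_0)\ge\F''\big(e^{i\s\vec x}\xi_0,e^{i\s\vec x}\psi_0\big)\ge-C|\s|^2 .
\]
The last step holds because the middle expression is an even polynomial in $\s$ that vanishes at $\s=0$. The coupling of $\xi_0$ to the other harmonics also vanishes at $\s=0$, so it is $O(|\s|)$. Their elimination thus leaves $\M_{11}\ge-C|\s|^2$. Consequently the term of $\M_{11}$ that is linear in $|\s|$ is nonnegative. The flat part has no such term, and analyticity gives $\M^1_{11}\ge-C|\s|^2$ uniformly in $A$. Together with $\M^1_{12}=O(|\s|)$ and $\M^1_{22}\ge3g$ this yields
\begin{equation}
\M\ge(c\tau^2-CA^2)\,|\s|^2 .\label{side}
\end{equation}
At fixed tilt and for all other $\s$, Eq.~(\ref{A}) gives $L\ge c(\varphi)(1+k^2)$ on every harmonic. This dominates the correction of order $A$ and proves part (i).

Next we turn to small tilt, where the whole unit circle is nearly critical. Let $|A|\le2\delta/|\Gamma|$. Small $\s$ is settled by Eq.~(\ref{side}). Two harmonics lie on the unit circle only if $\s=0$ or $\s=(\pm\sqrt3/2,1/2)$, modulo $\vec e_y$. Away from these points at most one harmonic is close to the circle, and it has $|k_x|\ge c$. Then $\M=L+O(A^2)\ge c\tau^2-CA^2>0$.

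By complex conjugation it remains to study the resonant pair $\k_\pm=(p,q\pm\frac12)$ near $p=\sqrt3/2$, $q=0$. Here
\begin{equation}
\M=\begin{pmatrix}L(\k_+)+A^2K_+&-AV\\-A\bar V&L(\k_-)+A^2K_-\end{pmatrix}.\label{M}
\end{equation}
The functions $K_\pm$ and $V$ are analytic in $p,q,\tau,A^2$, and $V=3\Gamma/2$ at the resonance for $\tau=A=0$. We use $n_\pm=|\k_\pm|$ as coordinates in place of $p$ and $q$. The diagonal entries exceed $c[(n_\pm-1)^2+\tau^2]$, so $\det\M>0$ unless $n_\pm-1=O(\tau)$. With $n_\pm=1+\tau v_\pm$, $A=\tau^2a$ and $c_0=\frac12\partial_k^2L>0$ we find
\begin{equation}
\frac{\det\M}{\tau^4}=\prod_\pm\Big(c_0v_\pm^2+\frac32\delta_1\Big)-\frac94\Gamma^2a^2+O(\tau).\label{det}
\end{equation}
The left-hand side is analytic in $v_\pm$, $a^2$ and $\tau$. At $\tau=0$ it has a unique nondegenerate minimum at $v_\pm=0$, which persists for small $\tau$. The minimal value decreases strictly with $a^2$ and changes sign at $|a|=\delta_1/|\Gamma|+O(\tau)$.

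The reflection $y\to-y$ exchanges $n_+$ and $n_-$. So the unique minimum has $q=0$ and $n_\pm=n=1+O(\tau^2)$, which is the geometry of a stretched hexagon. The two reflections and complex conjugation together show that $\det\M$ is even in $\tau$. This gives the error terms in Eq.~(\ref{B}). For $2\delta/|\Gamma|<|A|<A_0$, Eq.~(\ref{M}) has a negative determinant at $n_\pm=1$. The stability range is thereby established.

Next we construct the hexagons. We work on the lattice generated by $(\pm p,\frac12)$, among surfaces that are even in $y$. At $\tau=\epsilon=0$ and $p=\sqrt3/2$ the kernel consists of the functions
\begin{equation}
A\cos y+2A_H\cos\tfrac y2\,\cos p(x-x_0).\label{hex}
\end{equation}
By translation invariance in $x$, the reduced energy $\Phi$ is analytic in $A$ and $b=A_H^2$:
\[
\Phi=\Phi_R(A)+b\big[\tfrac12L(\k_\pm)-\tfrac34\Gamma A+\dots\big]+O(b^2).
\]
Here $\Phi_R$ belongs to the ridges, and $L$ depends on $\epsilon$ again. Solutions with $b>0$ satisfy $\partial_A\Phi=\partial_b\Phi=0$. The Jacobian of this system at the origin is $-(3\Gamma/4)^2\ne0$. It therefore has a unique analytic solution $(A,b)$ for $(\epsilon,\tau,p)$ in a fixed neighbourhood.

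We fix $p$ at the minimum of Eq.~(\ref{det}). At $\epsilon=\epsilon_{\rm s}$ the solution is then $b=0$, $A=A_{\rm s}\,{\rm sgn}\,\Gamma$. Let $\epsilon_R(A)$ denote the ridge branch (\ref{ridge}). Up to factors that tend to one at the origin, the two equations give
\[
\frac{dA}{d\epsilon}=-\frac4{3\Gamma},\qquad b=\frac{4A}{3\Gamma}\,\big[\epsilon_R(A)-\epsilon\big].
\]
When $\epsilon$ is lowered from $\epsilon_{\rm s}$, both $\Gamma A$ and $\epsilon_R(A)$ grow. Hence $b>0$ for $-\epsilon_0<\epsilon<\epsilon_{\rm s}$, while $b<0$ just above $\epsilon_{\rm s}$. This completes the proof of (B). The negative Jacobian also shows that these hexagons are saddles of the energy, as one expects for the lower branch of a hysteresis loop.

Next we evaluate the angular dependence for a deep layer with constant $\mu$. We put $\Lambda=(\mu-1)/(\mu+1)$. Now $\delta=\mu\tau^2$, and $L=(k-1)^2+2\delta k_x^2/k$ at threshold. The ridges do not feel the horizontal field. For the normal field, Refs.~\cite{gailitis,engel} give the quartic energy of two critical triad modes, after elimination of the noncritical harmonics, as $\frac14g(A_1^4+A_2^4)+\frac12g_hA_1^2A_2^2$ with
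\[
g=\frac5{16}-\Lambda^2,\qquad g_h=\frac{12\sqrt3-15-(37\sqrt3-2)\Lambda^2}{16}.
\]
Thus $g>0$ for $\mu<(21+8\sqrt5)/11\approx3.535$, and $K_\pm=2(g_h-g)$ at the resonance for $\tau=A=0$.

To obtain $V$, let $G_\pm$ be the Dirichlet--Neumann operators of the regions above and below the surface. The magnetic part of $E$ is minus the minimum of
\[
\tfrac12\langle\psi_+G_+\psi_++\mu\psi_-G_-\psi_-\rangle-M_x\langle\eta_x\psi_-\rangle
\]
under the constraint $\psi_--\psi_+=M_z\eta$. With $f=M_zG_+\eta+M_x\eta_x$ it equals
\[
E_m=\tfrac12\langle f\,(G_++\mu G_-)^{-1}f\rangle-\tfrac12M_z^2\langle\eta G_+\eta\rangle .
\]
One has $G_\pm=|D|\pm G_1+O(\eta^2)$, where $|D|$ multiplies by $k$ and $\langle\psi G_1\psi\rangle=\langle\eta[(|D|\psi)^2-|\nabla\psi|^2]\rangle$ \cite{craig}. The term proportional to $M_xM_z$ vanishes if $\eta$ is even in $x$. The cubic energy at threshold is then
\[
-\Lambda\langle\eta G_1\eta\rangle+\Lambda\delta\langle\tilde\eta G_1\tilde\eta\rangle,\qquad\tilde\eta=|D|^{-1}\eta_x .
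\]
For the surface (\ref{hex}) this is $-\frac12VAA_H^2$, with
\[
V=\Lambda\Big(2n-\frac12-\frac{\delta p^2}{2n^2}\Big),\qquad n^2=p^2+\frac14 .
\]
In particular $\Gamma=\Lambda$. For $A=O(\delta)$ and $n-1=O(\delta)$, the lower eigenvalue of Eq.~(\ref{M}) becomes
\begin{align*}
&(n-1)^2+\big(\tfrac52\delta-2\Lambda A\big)(n-1)+\tfrac32(\delta-\Lambda A)\\
&\qquad+\tfrac38\Lambda\delta A+2(g_h-g)A^2+O(\delta^3).
\end{align*}
Minimizing over $n$ and setting the result to zero gives
\begin{align}
n&=1-\tfrac14\mu\tan^2\varphi+O(\varphi^4),\\
\frac{B_{\rm s}^2}{B_{\rm p}^2}-1&=\frac{\mu^2(42\mu-11\mu^2-11)}{16(\mu-1)^2}\,\tan^4\varphi\nonumber\\
&\quad\times\big[1+c_1\mu\tan^2\varphi+O(\varphi^4)\big],\label{Bs}\\
c_1&=\frac{2(3\sqrt3-5)}{3\Lambda^2}-\frac{74\sqrt3-41}{12}.\nonumber
\end{align}
Here $B_{\rm s}$ is the secondary threshold, and $n$ is the stretching factor that was a fit parameter in Ref.~\cite{reimann}. For $\mu=2.11$ the right-hand side of Eq.~(\ref{Bs}) is $6.47\,\tau^4(1-13.2\,\tau^2+\dots)$. The fourth power explains why the two thresholds are so hard to separate at small tilt \cite{reimann,zakinyan}. The second term shows that the angle $23^\circ$ studied in Ref.~\cite{reimann} lies outside the range of the expansion.

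Finally we compare energies. At $\varphi=\epsilon=0$ a regular hexagon with a small fixed amplitude $a$ of suitable sign has $E=-\frac34\Gamma a^3+O(a^4)<0$, which is the familiar hysteresis \cite{gailitis}. By continuity its energy stays below a negative constant for small $\varphi$ and $|\epsilon|$. The stable ridges of (B)(ii), whose energy is $O(\epsilon_{\rm s}^2)$, are therefore only metastable. One might expect a strong tilt to restore the order in every fluid. It does not.

{\bf (C)} {\it Consider a deep layer with constant $\mu>1$ and any tilt $0\le\varphi<90^\circ$, and put $\beta=B^2/B_{\rm p}^2$. If $\beta<\mu^{-1/2}/344$, every nonflat periodic ridge has $E>0$, whatever its period and amplitude, and with overhangs allowed. If $\beta>24\,\mu^{-2/3}$, a stretched hexagonal array of leaning needles has $E<0$.}

For overhanging surfaces the first line of Eq.~(\ref{F}) is read as the excess area plus the integral of $|z|$ over the displaced region. Let $\bar\mu$ equal $\mu$ in the fluid and 1 outside. With $u=B\tau x+u'$ the magnetic part is
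\begin{equation}
E_m=-\min_{u'}\Big\langle\int\Big[\frac{\bar\mu}2\Big|\nabla u'-\frac{B\vec e_z}{\bar\mu}\Big|^2+\bar\mu B\tau\,\partial_xu'\Big]dz\Big\rangle.\label{Em}
\end{equation}

For the first claim, describe the ridge by a simple smooth curve $(Y(s),Z(s))$ with arc length $s$, and integrate over one period. Let $E_l=\int(1-Y')\,ds$ be the excess length and $E_g$ the gravitational energy. We insert $u'=Bz/\mu+M_zU(y,z)$ into Eq.~(\ref{Em}). Since $M_z^2/2=\beta(1+1/\mu)\le2\beta$, we get $E_m\ge-2\beta I$, where
\[
I=\mu\int_{\rm fluid}|\nabla U|^2+\int_{\rm air}|\nabla U-\vec e_z|^2 .
\]

We build $U$ from a standard Lipschitz approximation. Call $s$ good if the mean of $1-Y'$ over every interval with endpoint $s$ is at most $1/4$. By the rising sun lemma \cite{riesz} the other values of $s$ have measure at most $8E_l$. Seen from a good point, every other point of the curve has $|\Delta Y|\ge\frac34|\Delta s|$, and hence $|\Delta Z|\le|\Delta Y|$. The vertical line through a good point thus meets the curve only once. The remaining, bad, columns have total width at most $8E_l$.

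Put $\ell=\sqrt\mu$, let $Z_\ell$ be $Z$ cut off at $\pm\ell$, and define
\[
w(y)=\max_s\big[Z_\ell(s)-|y-Y(s)|\big].
\]
Then $|w|\le\ell$ and $|w'|\le1$, and $w=Z_\ell$ on good columns. There we also have $Z'^2/Y'\le\frac73(1-Y')$. It follows that
\[
\int w'^2dy\le11E_l,\qquad\int w^2dy\le8\ell^2E_l+2E_g .
\]
We take $U=0$ below $w$, $U=2\ell(z-w)/(2\ell-w)$ for $w<z<2\ell$, and $U=z$ above $2\ell$. In the middle layer $|\nabla U-\vec e_z|^2\le4w'^2+w^2/\ell^2$, and everywhere $|\nabla U|^2\le8$.

There are three contributions to $I$. The air above $w$ gives at most $156\,\ell E_l+6E_g/\ell$. The air below $w$ lies in bad columns or below $-\ell$, and gives at most $16\,\ell E_l+E_g/\ell$. The fluid above $w$ lies above $\ell$, and gives at most $8\mu E_g/\ell$. Altogether $I\le172\,\ell\,(E_l+E_g)$. The energy per period is thus at least $(1-344\beta\sqrt\mu)(E_l+E_g)$, which proves the first claim.

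For the second claim let $\vec c$ be a periodic field with bounded support in $z$ and $\nabla\cdot\vec c=-B\tau\,\partial_x\bar\mu$. Using $\frac12\bar\mu|\vec a|^2\ge\vec c\cdot\vec a-|\vec c\,|^2/2\bar\mu$ in Eq.~(\ref{Em}) and integrating by parts, we find
\begin{equation}
E_m\le\Big\langle\int\frac{|\vec c\,|^2+2Bc_z}{2\bar\mu}\,dz\Big\rangle .\label{dual}
\end{equation}
Put $t=\tau+\frac12$ and $\Theta(z)=1-|z/h-1|$. On the flat layer we place the needle
\[
0<z<2h,\qquad|z-x/t|<\frac r2,\qquad|y|<\frac r2\,\Theta(z),
\]
with $r=\frac32\mu^{-1/3}$ and $h=6\mu^{1/3}$. We repeat it with period $th$ along $x$ to form a row. The rows are placed at the distance $R=2\sqrt{rh}$, and every second row is shifted by half a period. Let $N$ be the union of the needles and $1_N$ its indicator function. Per unit length a row has the volume $r^2$ and the gravitational energy $hr^2$. Its surface area is less than $9r$, because $t\ge\frac12$ and $r\le h/4$.

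The charge $\rho=(t\partial_x+\partial_z)1_N$ sits on the faces $|y|=r\Theta/2$. Its integral across a row is $\bar\rho=r\Theta'(z)$ on the strips occupied by the needles in the $(x,z)$ plane, and zero elsewhere. The strips have vertical thickness $r$ and repeat with period $h$ in $z$. Hence $\int\bar\rho\,dz=0$ for every $x$. This neutrality makes the estimate uniform in the tilt. In the row $|y|<R/2$ we define $f_x=0$ and
\[
f_y=-\int_{-R/2}^y\Big(\rho-\frac{\bar\rho}R\Big)dy',\qquad f_z=-\frac1R\int_0^z\bar\rho\,dz' .
\]
Then $\nabla\cdot\vec f=-\rho$, and no flux leaves the region $|y|<R/2$, $0<z<2h$. From $|f_y|\le|\bar\rho|/2$ and $|f_z|\le r^2/hR$ we obtain, per unit length,
\[
\int|\vec f\,|^2\le\frac{Rr^3}{2h^2}+\frac{2r^4}{hR}=\frac{r^2}{4\mu}.
\]

The field $\vec c=(\mu-1)B\,[(\vec e_z+\frac12\vec e_x)1_N+\vec f\,]$ is admissible in Eq.~(\ref{dual}). Its flux through every horizontal plane vanishes, so $\int c_z/\bar\mu=-(1-1/\mu)\int_Nc_z$. The terms linear in $\vec f$ cancel, and the magnetic energy per unit length is at most
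\[
\frac{(\mu-1)^2B^2}{2\mu}\Big[-\frac34r^2+\mu\int|\vec f\,|^2\Big]\le-\frac{\beta(\mu+1)}2\,r^2 .
\]
The total is less than $r^2(12\mu^{1/3}-\beta\mu/2)$, which is negative for $\beta>24\mu^{-2/3}$. The volume is restored by lowering the whole configuration, which only reduces the gravitational energy. The edges can be rounded, and the needles joined to the layer by thin necks, at arbitrarily small cost. This proves (C).

For large $\mu$ the two field ranges in (C) overlap, independently of $\varphi$. In the overlap the needles beat the flat surface, and the flat surface beats every ridge. Our constants are crude, and the overlap is guaranteed only for $\mu\gtrsim10^{24}$. Statement (C) thus settles a question of principle and makes no prediction for an existing fluid.

To conclude, the sequence flat surface, ridges, stretched hexagons has been derived from the full ferrohydrostatic equations as a sequence of instabilities. For small tilt it holds at any depth and for any magnetization law, provided that the onset is regular, the ridges bifurcate forward and the triad coupling does not vanish. For a deep layer of constant permeability this covers $1<\mu<3.535$, including the experimental value 2.11, and the secondary threshold is given by Eq.~(\ref{Bs}). As a sequence of ground states it fails at small tilt, and for large permeability it fails at every tilt. We have not determined the secondary threshold at large angles or the stable hexagons of finite amplitude. It also remains open whether a fluid with $\mu=2.11$ has a tilt beyond which ridges are the first patterned ground state.

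\end{document}
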